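\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathptmx}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}} \newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\C}{\mathbb{C}}
\newcommand{\Rn}{{\R}^n}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\Cb}{C^\infty_{\operatorname{b}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nrm}[2]{\|\,#1\,|#2\|}
\newcommand{\Nrm}[2]{\Big\|\,#1\,\Big|#2\Big\|}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Traces on Cylinders]{Mixed-Norm Lizorkin--Triebel Spaces over Cylinders ---
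A Direct Proof of the Trace Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorems of Johnsen, Munch Hansen and Sickel
on traces of anisotropic, mixed-norm Lizorkin--Triebel spaces at the curved and the flat
boundary of a cylinder. The whole quasi-Banach range is covered, and the right-inverses
are bounded for every smoothness index. The point of departure is the definition of the
spaces and two classical maximal inequalities. A single summation lemma then yields
multipliers, changes of coordinates, traces and liftings. The liftings are made from
one-sided kernels, so they act directly on spaces of restricted distributions, and no
extension operator is needed.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the trace theory of Johnsen, Munch Hansen and
Sickel~\cite{JMS15} for the anisotropic Lizorkin--Triebel spaces
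$\overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)$ with mixed norms, where
$\Omega\subset\Rn$ has a smooth compact boundary $\Gamma$ and $I=\,]0,T[\,$.

These spaces arise in parabolic boundary problems. If a solution has one integral
exponent $p_0$ in space and another one $p_t$ in time, then its values on $\Gamma\times I$
are described by a Lizorkin--Triebel space; see Weidemaier~\cite{Wei05} and Denk, Hieber
and Pr\"uss~\cite{DHP07}. Traces on hyperplanes were determined by
Berkola{\u\i}ko~\cite{Ber85} for exponents in $\,]1,\infty[\,$, and by Johnsen and
Sickel~\cite{JS08} for general exponents.

To state the results for cylinders, let $a_0,a_t\ge1$, $0<p_0,p_t<\infty$,
$0<q\le\infty$ and
\begin{equation}\label{eq:ap}
  \vec a=(a_0,\dots,a_0,a_t),\qquad \vec p=(p_0,\dots,p_0,p_t)
\end{equation}
with $n+1$ entries. Deleting the last entry gives $a'$, $p'$, and deleting the first
gives $a''$, $p''$. The borderlines are
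\begin{align}
  s_t&=\frac{a_t}{p_t}+n\Big(\frac{a_0}{\min(1,p_0)}-a_0\Big),\label{eq:st}\\
  s_n&=\frac{a_0}{p_0}+(n-1)\Big(\frac{a_0}{\min(1,p_0)}-a_0\Big)
       +\Big(\frac{a_t}{\min(1,p_0,p_t)}-a_t\Big).\label{eq:sn}
\end{align}
For the restriction $r_0$ to $t=0$ one has, cf.\ Theorem~\ref{thm:flat}:

\begin{theorem*}
For $s>s_t$ there is a bounded surjection
\[
  r_0\colon \overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)\to
  \overline B^{s-a_t/p_t,a'}_{p',p_t}(\Omega).
\]
It has a linear right-inverse $K_0$, which is bounded between these spaces for all $s\in\R$.
\end{theorem*}

The main result concerns the restriction $\gamma$ to $\Gamma\times I$, cf.\
Theorem~\ref{thm:curved}:

\begin{theorem*}
For $s>s_n$ there is a bounded surjection
\[
  \gamma\colon \overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)\to
  \overline F^{s-a_0/p_0,a''}_{p'',p_0}(\Gamma\times I).
\]
It has a linear right-inverse $K_\gamma$, which is bounded between these spaces for all
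$s\in\R$.
\end{theorem*}

These are Theorems~6.1 and~6.8 of \cite{JMS15}. (There $q$ also enters the minima in
\eqref{eq:sn}. This is inessential, since the spaces increase with $q$.)

The original proof rests on four substantial results: the hyperplane theory of
\cite{JS08}; a characterisation of the spaces by local means~\cite{JMS13}; the theorems on
multipliers and diffeomorphisms in \cite{JMS14}; and Rychkov's universal extension
operator~\cite{Ryc99}, which is carried over to mixed norms in \cite[Sec.~5]{JMS15}.
Later Lindemulder~\cite{Lin20} obtained a weighted, vector-valued hyperplane theorem, and
Hummel and Lindemulder~\cite{HL22} reproved it by means of a Sobolev embedding. Denk and
Roodenburg~\cite{DR25} have treated intersections of weighted Sobolev spaces over rough
cylinders for exponents in $\,]1,\infty[\,$; they too start from the hyperplane theorem
and use extension operators in time. We know of no proof other than the original one that
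covers the above statements in full.

None of the four results is used here. They are replaced by two observations.

First, all the series that occur have the same form: the $j$th term is smooth at the scale
$2^{-j\vec a}$, and it has a majorant that varies slowly at this scale. Unlike spectral
conditions, this property evidently survives multiplication, change of coordinates,
restriction to a hyperplane and lifting from one. So a single estimate for such series,
Lemma~\ref{lem:sum}, suffices for all four operations.

Secondly, it is unnecessary to extend the boundary data linearly. Indeed, suppose $\ck$ is
a right-inverse of the trace on $\Gamma\times\R$ for which
\begin{equation}\label{eq:idea}
  v=0 \text{ on }\Gamma\times I\implies \ck v=0\text{ on }\Omega\times I.
\end{equation}
Then $\ck$ induces a bounded map between the quotient spaces. To obtain \eqref{eq:idea}
we use a kernel supported in $t\le0$ near $t=0$, and one supported in $t\ge0$ near $t=T$.
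The same device gives $K_0$, and by reversing the kernels one gets a support preserving
right-inverse as in \cite[Thm.~6.7]{JMS15}.

The ingredients have the following origins. The form of the lifting and the use of
Peetre's maximal function for traces go back to Triebel~\cite[2.7.2]{Tri83}, and
Lemma~\ref{lem:layers} condenses estimates found there, in Frazier and
Jawerth~\cite{FJ90} and in \cite{JS08}. The cancellation condition \eqref{eq:cancel} is
modelled on the atoms of Skrzypczak~\cite{Skr98}, which Scharf~\cite{Sch13} used to
simplify the isotropic theorems on multipliers and diffeomorphisms;
Section~\ref{sec:diff} follows his idea, but without atomic decompositions. The lemmas in
Section~\ref{sec:series} are variants of the usual almost orthogonality arguments, cf.\
\cite{FJ90,Ryc99}. One-sided kernels are taken from Rychkov~\cite{Ryc99}, and they were
inserted in the lifting from $t=0$ already in \cite[Sec.~6.2]{JMS15}, in order to preserve
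supports in $\overline\Omega$. That support preserving operators act on restriction spaces
is familiar from boundary problems, cf.\ \cite[App.~B.2]{Hor85}. The contribution here is
to build $K_0$ and $K_\gamma$ on this principle and to reduce the rest to one lemma.

\subsection*{Contents}
Section~\ref{sec:prel} fixes the notation and states the facts we quote. The decomposition
and summation lemmas are proved in Section~\ref{sec:series}, and they are applied to
changes of coordinates in Section~\ref{sec:diff} and to hyperplanes in
Section~\ref{sec:hyp}. The two theorems are deduced in Section~\ref{sec:traces}.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
We write $X\lesssim Y$ when $X\le cY$ for a constant independent of the distributions
and of the dyadic indices involved, and $X\approx Y$ when also $Y\lesssim X$.
By $\Cb$ we denote the smooth functions with bounded derivatives of every order $\ge0$.
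Spaces of distributions carry the w$^*$-topology.

On $\R^m$ we fix $\vec a\in[1,\infty[\,^m$ and set $|\vec a|=\sum a_k$ and
$2^{j\vec a}x=(2^{ja_1}x_1,\dots,2^{ja_m}x_m)$. For $\xi\neq0$, the number
$|\xi|_{\vec a}$ is the $\tau>0$ with $\sum\tau^{-2a_k}\xi_k^2=1$. Moreover,
\begin{alignat*}{2}
  h_{[j]}(x)&=2^{j|\vec a|}h(2^{j\vec a}x),&\qquad
  \langle x\rangle_j&=1+|2^{j\vec a}x|,\\
  [\varphi]_{j,N}(x)&=\max_{|\alpha|\le N}2^{-j\vec a\cdot\alpha}|D^\alpha\varphi(x)|,&\qquad
  \Delta_j&=\sum_k2^{-2ja_k}\partial_k^2.
\end{alignat*}
The letter $N$ always denotes an even integer $\ge0$. Because $\vec a\ge1$,
\begin{equation}\label{eq:lap}
  |\Delta_j^{N/2}\varphi|\le c_N2^{-(j-l)N}[\varphi]_{l,N}\quad\text{for } l\le j.
\end{equation}
Let $\cs_\infty$ consist of the $k\in\cs$ for which $\widehat k$ vanishes to infinite order
at $0$. Dividing $\widehat k$ by $(-|\xi|^2)^{N/2}$, one finds for each such $k$ and each $N$
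an $h\in\cs_\infty$ with
\begin{equation}\label{eq:kh}
  k_{[j]}=\Delta_j^{N/2}h_{[j]}\quad\text{for all }j.
\end{equation}

A function $P\in\cs$ is called a \emph{mollifier} if $\widehat P-1$ vanishes to infinite
order at $0$. Then $k=P-P_{[-1]}$ is in $\cs_\infty$, and for $f\in\cs'$ we set
\begin{equation}\label{eq:pieces}
  f^P_0=P*f,\qquad f^P_j=k_{[j]}*f=(P_{[j]}-P_{[j-1]})*f\quad(j\ge1).
\end{equation}
By telescoping, $f=\sum_jf^P_j$ in $\cs'$. The series converges absolutely on each
$\varphi\in\cs$, for \eqref{eq:kh} gives
$\langle f^P_j,\varphi\rangle=\langle f,h_{[j]}(-\cdot)*\Delta_j^{N/2}\varphi\rangle=O(2^{-jN})$.

\subsection{The Spaces and Two Maximal Inequalities}
Fix $\Phi_0\in C_0^\infty(\R^m)$ equal to $1$ for $|\xi|_{\vec a}\le1$ and to $0$ for
$|\xi|_{\vec a}\ge3/2$. For the mollifier $P=\cf^{-1}\Phi_0$ we drop the superscript in
\eqref{eq:pieces} and write $f_j=\check\Phi_j*f$, where $\check\Phi_j=\cf^{-1}\Phi_j$. This
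is the Littlewood--Paley decomposition.

Let $0<\vec p<\infty$ and $0<q\le\infty$. The quasi-norm of $L_{\vec p}(\R^m)$ is obtained
by taking that of $L_{p_1}$ in $x_1$, then that of $L_{p_2}$ in $x_2$, and so on. We let $E$
stand for $L_{\vec p}(\ell_q)$ or $\ell_q(L_{\vec p})$, with sequences indexed by $\N_0$.

\begin{definition}
For $s\in\R$ the space $A^s$ consists of the $f\in\cs'(\R^m)$ with
\[
  \nrm{f}{A^s}:=\nrm{2^{js}f_j}{E}<\infty.
\]
It is denoted by $F^{s,\vec a}_{\vec p,q}(\R^m)$ if $E=L_{\vec p}(\ell_q)$, and by
$B^{s,\vec a}_{\vec p,q}(\R^m)$ if $E=\ell_q(L_{\vec p})$. For open $U\subset\R^m$, the
restrictions to $U$ form the spaces $\overline F^{s,\vec a}_{\vec p,q}(U)$ and
$\overline B^{s,\vec a}_{\vec p,q}(U)$, which carry the quotient quasi-norms.
\end{definition}

These are quasi-Banach spaces, and $A^s\hookrightarrow\cs'$. The power
$\min(1,p_1,\dots,p_m,q)$ of the quasi-norm of $E$ is subadditive, and shifts of the index
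do not increase it. Hence, for $\varepsilon>0$,
\begin{equation}\label{eq:conv}
  \Nrm{\Big(\sum_j2^{-\varepsilon|j-l|}|H_j|\Big)_l}{E}\lesssim\nrm{H_j}{E}.
\end{equation}

Beyond this we only quote the following two inequalities. Let $M_k$ be the
Hardy--Littlewood maximal operator in the variable $x_k$, and set
$M_{k,r}H=(M_k|H|^r)^{1/r}$. Put $d_k=\min(1,p_1,\dots,p_k,q)$, with $q$ omitted if
$E=\ell_q(L_{\vec p})$. Bagby's version~\cite{Bag75} of the Fefferman--Stein inequality
gives that
\begin{equation}\label{eq:bagby}
  \nrm{\cm H_j}{E}\lesssim\nrm{H_j}{E}\quad\text{for }
  \cm=M_{m,r_m}\cdots M_{1,r_1},\quad 0<r_k<d_k.
\end{equation}
Peetre's inequality for functions with compact spectra states that, for
$R>m/\min(p_1,\dots,p_m,q)$,
\begin{equation}\label{eq:peetre}
  \nrm{2^{js}f_j^*}{E}\lesssim\nrm{f}{A^s},\qquad
  f_j^*(x):=\sup_y|f_j(y)|\langle x-y\rangle_j^{-R}.
\end{equation}
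For these mixed-norm forms see \cite[Sec.~3]{JS08}, and also \cite[Sec.~3]{JMS13} for
\eqref{eq:peetre} in the Besov case. Finally we set
\[
  s(E)=\sum_{k=1}^m\Big(\frac{a_k}{d_k}-a_k\Big).
\]

\section{Series with Moderate Majorants}\label{sec:series}

\begin{definition}\label{def:control}
A sequence of continuous functions $G_j\colon\R^m\to[0,\infty[\,$ is \emph{moderate} if, for
some $c,R\ge0$,
\begin{equation}\label{eq:moderate}
  G_j(x)\le c\,\langle x-y\rangle_j^R\,G_j(y)\quad\text{for all }x,y,j.
\end{equation}
It \emph{controls} a sequence of $C^\infty$-functions $g_j$ if, for every $N$,
\begin{equation}\label{eq:smooth}
  [g_j]_{j,N}\le c_NG_j\quad\text{for all }j.
\end{equation}
It does so \emph{with cancellation} if in addition, for every $N$,
\begin{equation}\label{eq:cancel}
  \Big|\int g_j\varphi\,dx\Big|\le c_N2^{-(j-l)N}\int G_j\,[\varphi]_{l,N}\,dx
  \quad\text{for }\varphi\in\cs,\ 0\le l<j.
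\end{equation}
\end{definition}

Note that \eqref{eq:cancel} for $N=0$ is a consequence of \eqref{eq:smooth}. We first show
that each $f\in A^s$ can be decomposed in this way.

\begin{lemma}\label{lem:dec}
For every $f\in A^s$ there is a moderate sequence $(G_j)$ with
$\nrm{2^{js}G_j}{E}\lesssim\nrm{f}{A^s}$, which for each mollifier $P$ controls $(f^P_j)$
with cancellation. The constants $c$, $R$, $c_N$ do not depend on $f$.
\end{lemma}

\begin{proof}
Take $R$ as in \eqref{eq:peetre} and $L=R|\vec a|+|s|+1$, and set
\[
  G_j(x)=\sup_{i\ge0}\,\sup_y\,2^{-|i-j|L}|f_i(y)|\langle x-y\rangle_j^{-R}.
\]
Since $\langle\cdot\rangle_i\le2^{|i-j||\vec a|}\langle\cdot\rangle_j$, we have
$2^{js}G_j\le\sum_i2^{-|i-j|}2^{is}f_i^*$. So the norm estimate follows from
\eqref{eq:conv} and \eqref{eq:peetre}. The triangle inequality gives \eqref{eq:moderate}
with $c=1$, whence $G_j$ is everywhere finite and continuous. We claim that
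\begin{equation}\label{eq:claim}
  |h_{[j]}*f|\le c_hG_j\quad\text{if $h\in\cs_\infty$ and $j\ge1$, or if $h\in\cs$ and $j=0$.}
\end{equation}

Indeed, $\Psi_i=\Phi_{i-1}+\Phi_i+\Phi_{i+1}$ (with $\Phi_{-1}=0$) equals $1$ on
$\supp\Phi_i$. Therefore $h_{[j]}*f=\sum_i(h^{ij})_{[j]}*f_i$, where
$\cf h^{ij}=\widehat h\cdot\Psi_i(2^{j\vec a}\cdot)$. The derivative of order $\alpha$ of
the last factor is $O(2^{|i-j|\vec a\cdot\alpha})$. On its support
$|\xi|_{\vec a}\le2^{i-j+2}$, and also $|\xi|_{\vec a}\ge2^{i-j-2}$ if $i\ge2$. Using the
decay of $\widehat h$ at infinity for $i\ge j$, and its vanishing at $0$ for $i<j$, we see
that every Schwartz seminorm of $h^{ij}$ is $O(2^{-|i-j|(L+1)})$. Thus
\[
  |h_{[j]}*f(x)|\le G_j(x)\sum_i2^{|i-j|L}\int|h^{ij}(y)|(1+|y|)^R\,dy\le c_hG_j(x).
\]

Now \eqref{eq:smooth} is \eqref{eq:claim} for $h=D^\alpha k$ and $h=D^\alpha P$. For
$j\ge1$, formula \eqref{eq:kh} gives
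$\int f_j^P\varphi\,dx=\int(h_{[j]}*f)\,\Delta_j^{N/2}\varphi\,dx$, so \eqref{eq:cancel}
follows from \eqref{eq:claim} and \eqref{eq:lap}.
\end{proof}

The converse is the basic estimate of the paper.

\begin{lemma}\label{lem:sum}
Let $(g_j)$ be controlled by a moderate sequence with $\Lambda:=\nrm{2^{js}G_j}{E}<\infty$.
Suppose that $s>s(E)$, or that the control is with cancellation. Then, for all small
$\delta>0$, the series $\sum g_j$ converges in $A^{s-\delta}$, and
\begin{equation}\label{eq:sum}
  \nrm{g_j}{A^{s-\delta}}\lesssim2^{-j\delta}\Lambda,\qquad
  \Nrm{\sum_jg_j}{A^s}\lesssim\Lambda.
\end{equation}
The bounds depend on the sequences only through the constants in
Definition~\ref{def:control}.
\end{lemma}

\begin{proof}
Choose $r_k\in\,]0,d_k[\,$ and put $\omega=\sum a_k(1/r_k-1)$. If $s>s(E)$, we arrange that
$\omega<s$. It suffices to find $\varepsilon>0$ such that
\begin{equation}\label{eq:key}
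  2^{ls}|\check\Phi_l*g_j|\lesssim2^{-\varepsilon|j-l|}\cm(2^{js}G_j)\quad\text{for all }j,l.
\end{equation}
In fact, since $2^{-l\delta}\le2^{-j\delta}2^{\delta|j-l|}$, this and \eqref{eq:bagby} give
the first part of \eqref{eq:sum} for $\delta<\varepsilon$, hence the convergence. The second
part results by summing \eqref{eq:key} over $j$ and using \eqref{eq:conv} and
\eqref{eq:bagby}.

For $l>j$ we write $\check\Phi_l=\Delta_l^{N/2}h_{[l]}$ and let the derivatives act on
$g_j$. Then \eqref{eq:lap}, \eqref{eq:smooth} and \eqref{eq:moderate} yield, as
$\langle\cdot\rangle_j\le\langle\cdot\rangle_l$,
\[
  |\check\Phi_l*g_j|\lesssim2^{-(l-j)N}|h_{[l]}|*G_j\lesssim2^{-(l-j)N}G_j.
\]
For $l=j$ the final bound is immediate. As $G_j\le\cm G_j$, any $N>s$ gives \eqref{eq:key}
for $l\ge j$.

For $l<j$ we apply \eqref{eq:cancel} to $\varphi=\check\Phi_l(x-\cdot)$, with $N=0$ if
$s>s(E)$, and with $N>\omega-s$ otherwise. By the rapid decay of $\varphi$,
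\begin{equation}\label{eq:T}
  |\check\Phi_l*g_j|\lesssim2^{-(j-l)N}\,T_m\cdots T_1G_j,\qquad
  T_kG(x):=\int_\R\frac{2^{la_k}G(x-ue_k)}{(1+2^{la_k}|u|)^{2/r_k}}\,du.
\end{equation}
Suppose that $G(x)\lesssim G(y)$ whenever $|2^{j\vec a}(x-y)|\le1$. This holds for $G_j$,
and it is preserved by each $T_k$. Let $r=r_k$, $\mu=2^{la_k}$, $\nu=2^{ja_k}$ and
$H(u)=G(x-ue_k)(1+\mu|u|)^{-2/r}$. The values of $H$ are comparable on intervals of length
$1/\nu$, so $\sup H^r\lesssim\nu\int H^r$. Moreover $\mu\int H^r\lesssim M_k(G^r)(x)$, since
$(1+|u|)^{-2}$ is integrable and decreases with $|u|$. Consequently
\[
  T_kG(x)\le\mu(\sup H)^{1-r}\int H^r\lesssim\mu\nu^{1/r-1}\Big(\int H^r\Big)^{1/r}
  \lesssim\Big(\frac\nu\mu\Big)^{1/r-1}M_{k,r}G(x).
\]
By iteration, $T_m\cdots T_1G_j\lesssim2^{(j-l)\omega}\cm G_j$. Because $N+s-\omega>0$,
insertion in \eqref{eq:T} gives \eqref{eq:key}.
\end{proof}

\section{Invariance under Diffeomorphisms}\label{sec:diff}
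In this section the variable in $\R^m$ is either $x$ or $(x,t)$ with $t\in\R$, and all
coordinates of $x$ have the same weight $a_0$ and the same exponent $p_0$. Here and below,
maps of $x$ are understood to leave $t$ fixed.

\begin{proposition}\label{prop:diff}
The following operators are bounded on $A^s$ for every $s\in\R$:
\begin{itemize}
\item[(i)] $f\mapsto\theta f$, when $\theta\in\Cb(\R^m)$;
\item[(ii)] $f\mapsto\theta\cdot(f\circ\sigma)$, extended by $0$, when
$\sigma\colon U\to V$ is a $C^\infty$-diffeomorphism between open sets of the $x$-space and
$\theta\in C_0^\infty(U)$.
\end{itemize}
\end{proposition}

\begin{proof}
First let $\theta\in\Cb(\R^m)$, and let $\sigma$ be a diffeomorphism of the whole $x$-space
which is affine outside a compact set. As $\sigma$ only mixes coordinates of equal weight,
the chain rule and Leibniz' rule give
\begin{equation}\label{eq:chain}
  [\theta\cdot(\varphi\circ\sigma)]_{l,N}\le c_N\,[\varphi]_{l,N}\circ\sigma
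  \quad\text{for }l\ge0.
\end{equation}
Take $(G_j)$ from Lemma~\ref{lem:dec}. The sequence $(G_j\circ\sigma)$ is moderate, because
$\sigma$ is Lipschitz, and it controls $g_j=\theta\cdot(f_j\circ\sigma)$ by
\eqref{eq:chain}. There is cancellation, for \eqref{eq:chain} applied to $\sigma^{-1}$ shows
that
\[
  \Big|\int g_j\varphi\Big|
  =\Big|\int f_j\cdot\big((\theta\varphi)\circ\sigma^{-1}\big)\,|\det D\sigma^{-1}|\Big|
  \lesssim2^{-(j-l)N}\int(G_j\circ\sigma)\,[\varphi]_{l,N}.
\]
A substitution in the inner $L_{p_0}$-integral gives
$\nrm{2^{js}G_j\circ\sigma}{E}\lesssim\nrm{f}{A^s}$. So Lemma~\ref{lem:sum} yields the
required bound for $\sum g_j=\theta\cdot(f\circ\sigma)$. In particular (i) holds.

For (ii), a partition of unity reduces matters to showing that $\sigma$ agrees near each
$x_0\in U$ with a map of the above kind. Let $\sigma_0$ be its first order Taylor polynomial
at $x_0$, and let $\chi\in C_0^\infty$ equal $1$ near $0$. The derivative of
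$\sigma_0+\chi((\cdot-x_0)/\varepsilon)(\sigma-\sigma_0)$ differs uniformly by
$O(\varepsilon)$ from the invertible matrix $D\sigma(x_0)$. Hence this map is a global
diffeomorphism for small $\varepsilon$.
\end{proof}

\section{Hyperplanes and One-Sided Liftings}\label{sec:hyp}
We begin with two elementary lemmas. The first is well known, cf.\
\cite[Thm.~4.1]{Ryc99}, but a short construction is included for completeness.

\begin{lemma}\label{lem:kernel}
If $C$ is the image of $[0,\infty[\,^n$ under an invertible linear map, then there is a
mollifier on $\Rn$ with support in $C$.
\end{lemma}

\begin{proof}
By taking tensor products and making a linear substitution, it suffices to treat
$C=[0,\infty[\,\subset\R$. Consider
\[
  H(\zeta)=\frac1{1+\exp(\zeta^{1/2}-\zeta^{-1/2})},\qquad \zeta\in\C\setminus\,]-\infty,0].
\]
The exponent has real part $(|\zeta|^{1/2}-|\zeta|^{-1/2})\cos(\frac12\arg\zeta)$. This is
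zero only for $|\zeta|=1$, where the exponent has modulus at most $2<\pi$. So $H$ is
holomorphic. In the sector $|\arg\zeta|\le3\pi/4$ we have, for every $N$, that
$H=O(|\zeta|^{-N})$ at infinity and $H-1=O(|\zeta|^N)$ at $0$. By Cauchy's estimates, the
derivatives of $H$ obey the same bounds on the imaginary axis. Hence
$\widehat P(\tau)=H(\mathrm{i}\tau)$ defines a mollifier. For $u<0$ the integral
$P(u)=\frac1{2\pi\mathrm{i}}\int_{\mathrm{i}\R}e^{u\zeta}H(\zeta)\,d\zeta$ vanishes, as the
contour can be closed in the right half-plane.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $a>0$, $0<p<\infty$, $0<q\le\infty$ and $R\ge2/p$, and set
$\rho_j(z)=2^{ja/p}(1+2^{ja}|z|)^{-R}$ for $z\in\R$. Then, for all $b_j\in[0,\infty]$,
\[
  \nrm{b_j\rho_j}{L_p(\ell_q)(\R)}\approx\nrm{b_j}{\ell_p}.
\]
\end{lemma}

\begin{proof}
The sets $Z_l=\{2^{-(l+1)a}<|z|\le2^{-la}\}$, $l\in\Z$, partition $\R\setminus\{0\}$ and have
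measure $c2^{-la}$. On $Z_j$ we have $\rho_j\gtrsim2^{ja/p}$, which gives the lower bound.
On $Z_l$ we have $\rho_j\lesssim2^{la/p}2^{-|j-l|a/p}$. So the $p$th power of the left-hand
side is at most a constant times
\[
  \sum_l\nrm{(2^{-|j-l|a/p}b_j)_j}{\ell_q}^p
  \lesssim\sum_l\sup_j2^{-|j-l|a/2}b_j^p\lesssim\sum_jb_j^p.\qedhere
\]
\end{proof}

From now on $\vec a$, $\vec p$ are as in \eqref{eq:ap}, and
$F^s=F^{s,\vec a}_{\vec p,q}(\R^{n+1})$. The hyperplanes $x_n=0$ and $t=0$ are treated
together. Let $z$ denote $x_n$ or $t$, with weight $a_z$ and exponent $p_z$, and let
$y\in\Rn$ denote the other variables. The trace space $Y^s_z$ and its sequence space $E_z$
are
\begin{alignat*}{3}
  Y_n^s&=F^{s-a_0/p_0,a''}_{p'',p_0}(\Rn),&\qquad E_n&=L_{p''}(\ell_{p_0})
  &\qquad&\text{for }z=x_n,\\
  Y_t^s&=B^{s-a_t/p_t,a'}_{p',p_t}(\Rn),& E_t&=\ell_{p_t}(L_{p'})&&\text{for }z=t.
\end{alignat*}
The borderlines \eqref{eq:st} and \eqref{eq:sn} are precisely $s_z=a_z/p_z+s(E_z)$.

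When $\rho_j$ is formed with $a=a_z$ and $p=p_z$, we have for measurable $H_j\ge0$
\begin{equation}\label{eq:tensor}
  \nrm{H_j(y)\rho_j(z)}{L_{\vec p}(\ell_q)}\approx\nrm{H_j}{E_z}.
\end{equation}
For $z=x_n$ this is Lemma~\ref{lem:layers} at each fixed $y$, since the $x$-integrations may
begin with $x_n$. For $z=t$, put $b_j=\nrm{H_j}{L_{p_0}}$. By Minkowski's inequality the
$L_{p_0}(\ell_q)$-quasi-norm with respect to $y$ lies between the quasi-norms of
$(b_j\rho_j(t))_j$ in $\ell_\infty$ and in $\ell_{\min(p_0,q)}$, and the lemma applies to
both.

Now fix $\eta\in C_0^\infty(\R)$ with $\eta(0)=1$. Given a mollifier $P$ on $\Rn$, we lift
$v\in\cs'(\Rn)$ to
\begin{equation}\label{eq:KP}
  K_Pv(\cdot,z)=\sum_{j=0}^\infty\eta(2^{ja_z}z)\,v_j^P.
\end{equation}
In view of the absolute convergence noted after \eqref{eq:pieces}, $K_Pv$ is a bounded
continuous function of $z$ with values in $\cs'(\Rn)$, and $K_Pv(\cdot,0)=v$.

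\begin{proposition}\label{prop:hyp}
{\rm (i)} If $s>s_z$, every $f\in F^s$ is a continuous function of $z$ with values in
$\cs'(\Rn)$, and $\sup_z\nrm{f(\cdot,z)}{Y_z^s}\lesssim\nrm{f}{F^s}$.

{\rm (ii)} The operator $K_P\colon Y_z^s\to F^s$ is bounded for every $s\in\R$.

{\rm (iii)} Let $C,S\subset\Rn$ be closed sets such that $S+C\subset S$ and
$\supp P_{[j]}\subset C$ for all $j$. If $\supp v\subset S$, then
$\supp K_Pv(\cdot,z)\subset S$ for all $z$.
\end{proposition}

\begin{proof}
(i) Take $(G_j)$ for $f$ from Lemma~\ref{lem:dec}; we may assume $R\ge2/p_z$ in
\eqref{eq:moderate}. For each $z_0$ the sequence $(G_j(\cdot,z_0))$ is moderate on $\Rn$ and
controls $(f_j(\cdot,z_0))$, with constants independent of $z_0$. Furthermore
\eqref{eq:moderate} gives
\[
  2^{j(s-a_z/p_z)}G_j(y,z_0)\,\rho_j(z-z_0)\lesssim2^{js}G_j(y,z),
\]
so $\nrm{2^{j(s-a_z/p_z)}G_j(\cdot,z_0)}{E_z}\lesssim\nrm{f}{F^s}$ by \eqref{eq:tensor}.
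Since $s-a_z/p_z>s(E_z)$, Lemma~\ref{lem:sum} yields the stated bound for
$\sum_jf_j(\cdot,z_0)$. By the first part of \eqref{eq:sum}, the series
$\sum_j\langle f_j(\cdot,z),\varphi\rangle$ of continuous functions converges uniformly in
$z$ for each $\varphi\in\cs(\Rn)$. Hence $z\mapsto\sum_jf_j(\cdot,z)$ is continuous, and
integration against test functions of $z$ shows that it represents $f$.

(ii) Take $(G_j)$ for $v\in Y^s_z$ from Lemma~\ref{lem:dec}. The functions
\[
  \widetilde G_j(y,z)=G_j(y)(1+2^{ja_z}|z|)^{-2/p_z}
\]
form a moderate sequence on $\R^{n+1}$, which controls the terms of \eqref{eq:KP}. There is
cancellation, as one sees by applying \eqref{eq:cancel} for $v_j^P$ to $\varphi(\cdot,z)$ and
integrating in $z$. By \eqref{eq:tensor},
$\nrm{2^{js}\widetilde G_j}{L_{\vec p}(\ell_q)}\lesssim\nrm{v}{Y_z^s}$, so
Lemma~\ref{lem:sum} applies.

(iii) Each $v_j^P$ is the convolution of $v$ with a Schwartz function supported in $C$, hence
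it vanishes outside $S$.
\end{proof}

\section{Trace Operators}\label{sec:traces}
A distribution has at most one representative which is continuous in $z$. Therefore the
value at $z=0$ in Proposition~\ref{prop:hyp}(i) is the hyperplane trace used in
\cite{JS08,JMS15}, and for continuous functions it is the ordinary restriction. Below $r_U$
denotes restriction to an open set $U$.

\subsection{The Trace at the Flat Boundary}
Let $\Omega\subset\Rn$ be open, $0<T\le\infty$ and $s>s_t$. For
$u\in\overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)$ with an extension $f\in F^s$ one sets
$r_0u=r_\Omega f(\cdot,0)$. By the continuity in $t$, this depends only on $u$.
Recall that a \emph{special} Lipschitz domain is the set above the graph of a Lipschitz
function on $\R^{n-1}$.

\begin{theorem}\label{thm:flat}
For $s>s_t$ the trace
\[
  r_0\colon\overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)\to
  \overline B^{s-a_t/p_t,a'}_{p',p_t}(\Omega)
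\]
is a bounded surjection. If $\Omega$ is a Lipschitz domain with compact boundary, or a
special Lipschitz domain, then moreover:
\begin{itemize}
\item[(i)] $r_0$ has a linear right-inverse $K_0$, independent of $s$, $\vec p$, $q$, which
is bounded between these spaces for all $s\in\R$;
\item[(ii)] there is a linear map $Q_\Omega\colon Y_t^s\to F^s$, bounded for all $s\in\R$,
such that $Q_\Omega v$ is continuous in $t$, and such that $\supp v\subset\overline\Omega$
implies $Q_\Omega v(\cdot,0)=v$ and $\supp Q_\Omega v(\cdot,t)\subset\overline\Omega$ for
all $t$.
\end{itemize}
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:hyp} with $z=t$. Boundedness follows by taking the infimum over
all extensions $f$. Surjectivity holds since $r_\Omega v$ is the trace of
$r_{\Omega\times I}K_Pv$ for each $v\in Y_t^s$.

Under the Lipschitz assumption, $\overline\Omega$ is covered by finitely many open sets
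$U_\nu$ with $U_\nu\cap\Omega=U_\nu\cap\Omega_\nu$, where $\Omega_\nu$ is $\Rn$ or a rotated
special Lipschitz domain. We can take $\psi_\nu,\theta_\nu\in\Cb(\Rn)$, supported in $U_\nu$,
such that $\theta_\nu\psi_\nu=\psi_\nu$ and $\sum\psi_\nu=1$ near $\overline\Omega$. There
are cones $C_\nu$ as in Lemma~\ref{lem:kernel} with $\Omega_\nu+C_\nu\subset\Omega_\nu$, and
then
\[
  \overline\Omega_\nu+C_\nu\subset\overline\Omega_\nu,\qquad
  (\Rn\setminus\Omega_\nu)-C_\nu\subset\Rn\setminus\Omega_\nu.
\]
Choose mollifiers $P_\nu^\pm$ supported in $\pm C_\nu$. Their dilates are supported there
too, since the entries of $a'$ are equal. Set
\[
  \ck^\pm v=\sum_\nu\theta_\nu\,K_{P_\nu^\pm}(\psi_\nu v).
\]
By Propositions~\ref{prop:diff}(i) and~\ref{prop:hyp}(ii), $\ck^\pm\colon Y_t^s\to F^s$ is
bounded for all $s$, and $\ck^\pm v(\cdot,0)=\sum\psi_\nu v$.

If $v=0$ in $\Omega$, then $\supp\psi_\nu v\subset\Rn\setminus\Omega_\nu$. By
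Proposition~\ref{prop:hyp}(iii), the $\nu$th term of $\ck^-v(\cdot,t)$ is then supported in
$U_\nu\setminus\Omega_\nu$, so it vanishes in $\Omega$. Hence
$K_0(r_\Omega v):=r_{\Omega\times I}\ck^-v$ is well defined and fulfils (i). Likewise, if
$\supp v\subset\overline\Omega$, the $\nu$th term of $\ck^+v(\cdot,t)$ is supported in
$U_\nu\cap\overline\Omega_\nu\subset\overline\Omega$. So $Q_\Omega=\ck^+$ fulfils (ii).
\end{proof}

\begin{remark}
In \cite[Thm.~6.1]{JMS15} the set $\Omega$ is only said to be $C^\infty$, but $K_0$ is
constructed from Rychkov's operator for bounded or special Lipschitz domains. Those cases
are covered above, and some condition of this kind is needed for (i). Indeed, let
$a_0=a_t=1$ and $p_0=p_t=q=2$, and let $\Omega$ be the union of the balls $B_k$ with centre
$3ke_1$ and radius $1/k$, $k\in\N$. Their characteristic functions $v_k$ form a bounded
sequence in each trace space. If (i) held, a large $s$ would make the $K_0v_k$ uniformly
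Lipschitz, whence $\nrm{K_0v_k}{L_2(\Omega\times I)}\gtrsim k^{-n/2}$. This contradicts the
boundedness for $s=0$, because $\nrm{v_k}{H^{-1/2}(\Rn)}=o(k^{-n/2})$ by scaling.
\end{remark}

\subsection{The Trace at the Curved Boundary}
Now let $T<\infty$, and let $\Omega$ be $C^\infty$ with compact boundary $\Gamma$.

\subsubsection{Preliminaries}
There are finitely many diffeomorphisms $\lambda\colon U_\lambda\to B$ onto the unit ball of
$\Rn$, whose domains cover $\Gamma$, such that $\Omega$ corresponds to $x_n>0$ and $\Gamma$
to $x_n=0$. Let $\kappa$ be the chart on $\Gamma$ induced by $\lambda$; its range is the unit
ball $B'$ of $\R^{n-1}$. Take $\psi_\lambda,\theta_\lambda\in C_0^\infty(U_\lambda)$ with
$\sum\psi_\lambda=1$ on $\Gamma$ and $\theta_\lambda\psi_\lambda=\psi_\lambda$. For
$v\in\cd'(\Gamma\times\R)$ let $v_\lambda$ be $(\psi_\lambda v)\circ\kappa^{-1}$, extended
by $0$ to $\R^{n-1}\times\R$. The space $Y^s(\Gamma\times\R)$ consists of the $v$ with
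\[
  \nrm{v}{Y^s(\Gamma\times\R)}:=\sum_\lambda\nrm{v_\lambda}{Y_n^s}<\infty.
\]
Its restrictions to $\Gamma\times I$, with the quotient quasi-norm, form
$\overline F^{s-a_0/p_0,a''}_{p'',p_0}(\Gamma\times I)$.

In \cite{JMS15} the extensions $v$ are taken with support in $\Gamma\times J$ for a compact
interval $J$ around $[0,T]$, and $v_\lambda$ is measured in the quotient space over
$B'\times\R$. This gives the same space and an equivalent quasi-norm, by
Proposition~\ref{prop:diff}(i) applied to cut-off functions supported in $J$ and in $B'$.

\subsubsection{The Definition}
Let $s>s_n$ and $f\in F^s$. For $\theta\in C_0^\infty(U_\lambda)$, the map
$f\mapsto(\theta f)\circ\lambda^{-1}$ is bounded on $F^s$ by
Proposition~\ref{prop:diff}(ii), so Proposition~\ref{prop:hyp}(i) applies with $z=x_n$. As in
\cite{JMS15}, the trace $\gamma f\in\cd'(\Gamma\times\R)$ is determined by
\begin{equation}\label{eq:gamma}
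  (\theta\,\gamma f)\circ\kappa^{-1}=\big((\theta f)\circ\lambda^{-1}\big)\big|_{x_n=0}
  \quad\text{for all $\lambda$ and }\theta\in C_0^\infty(U_\lambda).
\end{equation}
Such a distribution exists. Indeed, by Lemmas~\ref{lem:dec} and~\ref{lem:sum} the smooth
functions $\sum_{j\le l}f_j$ tend to $f$ in $F^{s-\delta}$, where we take $s-\delta>s_n$.
Their ordinary restrictions to $\Gamma\times\R$ satisfy \eqref{eq:gamma}, and the right-hand
side is continuous on $F^{s-\delta}$. So these restrictions converge in
$\cd'(\Gamma\times\R)$, and the limit satisfies \eqref{eq:gamma}.

If $f=0$ in $\Omega\times I$, then $(\theta f)\circ\lambda^{-1}$ vanishes for $x_n>0$,
$t\in I$. Letting $x_n\to0^+$ we get $\gamma f=0$ on $\Gamma\times I$. Hence
$\gamma u:=r_{\Gamma\times I}\gamma f$ is well defined for $u=r_{\Omega\times I}f$.

\subsubsection{The Theorem}
It only remains to put the local liftings together.

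\begin{theorem}\label{thm:curved}
Let $\vec a$, $\vec p$ be as in \eqref{eq:ap} and $0<q\le\infty$. For $s>s_n$ the trace
\[
  \gamma\colon\overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)\to
  \overline F^{s-a_0/p_0,a''}_{p'',p_0}(\Gamma\times I)
\]
is a bounded surjection. It has a linear right-inverse $K_\gamma$, independent of $s$,
$\vec p$, $q$, such that
\[
  K_\gamma\colon\overline F^{s-a_0/p_0,a''}_{p'',p_0}(\Gamma\times I)\to
  \overline F^{s,\vec a}_{\vec p,q}(\Omega\times I)
\]
is bounded for every $s\in\R$.
\end{theorem}

\begin{proof}
Taking $\theta=\psi_\lambda$ in \eqref{eq:gamma}, we obtain
$\nrm{\gamma f}{Y^s(\Gamma\times\R)}\lesssim\nrm{f}{F^s}$ from
Propositions~\ref{prop:diff}(ii) and~\ref{prop:hyp}(i). The infimum over all extensions $f$
of $u$ gives the boundedness of $\gamma$.

Let $K_\pm$ be the liftings \eqref{eq:KP}, for $z=x_n$, formed with mollifiers supported in
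$\pm[0,\infty[\,^n$. These orthants are invariant under the dilations $2^{ja''}$. So by
Proposition~\ref{prop:hyp}(iii), $K_+$ preserves supports in $\{t\ge T\}$, and $K_-$
preserves supports in $\{t\le0\}$. Write $1=\chi_+(t)+\chi_-(t)$ with smooth functions such
that $\chi_+=0$ for $t\le T/3$ and $\chi_-=0$ for $t\ge2T/3$. Whenever all $v_\lambda$ are
temperate, we set
\begin{equation}\label{eq:K}
  \ck v=\sum_\lambda\theta_\lambda\cdot
  \big(\big(K_+(\chi_+v_\lambda)+K_-(\chi_-v_\lambda)\big)\circ\lambda\big).
\end{equation}
By Propositions~\ref{prop:diff} and~\ref{prop:hyp}(ii), the operator
$\ck\colon Y^s(\Gamma\times\R)\to F^s$ is bounded for every $s\in\R$.

Suppose $v=0$ on $\Gamma\times I$. Then $\chi_+v_\lambda$ is supported in $\{t\ge T\}$ and
$\chi_-v_\lambda$ in $\{t\le0\}$. The same holds for their liftings, so $\ck v=0$ in
$\Rn\times I$. This proves \eqref{eq:idea}. Therefore
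\[
  K_\gamma(r_{\Gamma\times I}v):=r_{\Omega\times I}\ck v
\]
is a well-defined linear map, which does not depend on $s$, $\vec p$, $q$. Taking the
infimum over $v$, we see that it is bounded for every $s$.

Finally let $s>s_n$. At $x_n=0$ the sum $K_+(\chi_+v_\lambda)+K_-(\chi_-v_\lambda)$ has the
value $v_\lambda$. By \eqref{eq:gamma}, the trace of the $\lambda$th term in \eqref{eq:K} is
supported in $(\supp\theta_\lambda)\times\R$ and equals
$\theta_\lambda\cdot(v_\lambda\circ\kappa)=\psi_\lambda v$. Summation gives $\gamma\ck v=v$.
Hence $K_\gamma$ is a right-inverse of $\gamma$, which is therefore surjective.
\end{proof}

\end{document}
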